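# Minimal Resolutions of Higher Cocycles: The Elementary Abelian and the Free Abelian Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resolution of a circle-valued cocycle on a group $G$ is a surjection $H\to G$ under which the cocycle pulls back to a coboundary. We determine the size of the smallest resolutions in every degree $n\ge4$, asymptotically in the rank $r$, for $G=\mathbb Z^r$ and for $G=(\mathbb Z/p)^r$ with $p$ large. Let $x_n$ be the largest zero of the Hermite polynomial $\mathrm{He}_n$. The smallest kernel which resolves all $n$-cocycles has Hirsch length, respectively $\log_p$-order, asymptotic to $x_n^{-2}\binom r2$. In the finite case, almost every single cocycle already requires this amount when $n\ge5$, and half of it when $n=4$.

§0. Introduction.
§1. Simple examples and central resolutions.
§2. Quadratic ideals and Hermite polynomials.
§3. Lifting of cycles.
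§4. Minimal universal resolutions.
§5. Resolution of a single cocycle.
§6. Concluding remark.

## §0. Introduction.

Let $\mathbb T=\mathbb R/\mathbb Z$ carry the trivial action of a group $G$. A surjective homomorphism $\pi:H\to G$ is a *resolution* of $\omega\in \mathrm H^n(G,\mathbb T)$ if $\pi^*\omega=0$. It is a *universal resolution in degree $n$* if it resolves every class of that degree. In degree two, the smallest universal resolutions of a finite group are Schur's representation groups. In degree three, resolutions are a tool in the study of group actions on factors, [Jn, KtT]. In arbitrary degree they are the symmetry extensions by which Wang, Wen and Witten remove an anomaly, [WWW].

A finite group has finite resolutions in every degree $n\ge2$, [Tc, DM], but the general construction has a kernel with $(|G|-1)^2$ generators. Wang and You ask, in every dimension, what the minimal resolution is, [WY, §IV.D.2]; see also [Vn, footnote 5]. The closest earlier work is that of Deng in degree three. For $G=(\mathbb Z/p)^r$, a single class has a resolution with kernel of order at most $p^r$, and the exact minimum is known, [Dn1]. The smallest universal resolution has kernel of order $p^{\lceil (r^2+5)/6\rceil}$, [Dn2]. We know of no corresponding result in any degree $n\ge4$, and these degrees are our subject.

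Put $N=\binom r2$. Let $x_n$ be the largest zero of the probabilists' Hermite polynomial $\mathrm{He}_n$, and put $\theta_n=x_n^{-2}$. Thus
$$
\theta_2=1,\qquad \theta_3=\frac13,\qquad \theta_4=\frac1{3+\sqrt6},\qquad \theta_5=\frac1{5+\sqrt{10}},\qquad \theta_n\sim\frac1{4n}.
$$
For $G=(\mathbb Z/p)^r$, let $\ell(\omega)$ be the least value of $\log_p|\operatorname{Ker}\pi|$ over all finite resolutions of $\omega$. Let $\ell_n(p,r)$ be the same minimum over all finite universal resolutions in degree $n$. Nothing is assumed about the structure of the kernel. For fixed $n\ge 3$ and $r\to\infty$, we prove in Theorem 4.1 that
$$
\ell_n(p,r)=(\theta_n+o(1))\,N\qquad\text{uniformly for primes }p\ge r^2. \tag{0.1}
$$
The upper bound in (0.1) holds for every prime. The lower bound holds for every $p\ge n$ if only central resolutions are allowed. For $G=\mathbb Z^r$ there is no side condition: the least Hirsch length of the kernel of a polycyclic universal resolution is $(\theta_n+o(1))N$, Theorem 4.2.

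Single classes behave quite differently from those of degree three. Theorem 5.1 shows that, for $p$ sufficiently large in terms of $r$,
$$
\max_{\omega\in \mathrm H^n(G,\mathbb T)}\ell(\omega)=
\begin{cases}
(\tfrac12\theta_4+o(1))\,N,& n=4,\\[2pt]
(\theta_n+o(1))\,N,& n\ge5,
\end{cases} \tag{0.2}
$$
and that almost all classes attain this asymptotic value. Our results are asymptotic in $r$. They leave open the lower bound for arbitrary kernels at a fixed prime.

In Section 1 we attach a central resolution to every family of alternating two-forms. It resolves the classes whose asymmetrization lies in the ideal generated by the family. Section 2 determines how many two-forms are needed to generate all $n$-forms, and this is where the Hermite polynomials enter. Section 3 shows that a resolution with an arbitrary kernel can do no better. In degree three this follows from a bound on the number of classes lost in each central extension, [Dn2, Theorem 3.2]. In higher degree such a step involves the higher cohomology of the intermediate groups, which may be very large, so we construct cycles in the resolving group instead.

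We refer to [Brw] for the homology of groups, to [Lz, Kh] for the Lazard correspondence, and to [Sg] for polycyclic groups.

## §1. Simple Examples and Central Resolutions.

**Forms and Asymmetrization:** For a commutative ring $R$, let $\Lambda_j(R)$ be the $j$-th exterior power of $R^r$. Let $\Lambda(R)=\bigoplus_j\Lambda^j(R)$ be the exterior algebra on the coordinate functions $e_1,\dots,e_r$. The modules $\Lambda^j(R)$ and $\Lambda_j(R)$ are dual under the determinant pairing. For $w\in\Lambda^2(R)$ and $z\in\Lambda_n(R)$, the contraction $\iota_wz\in\Lambda_{n-2}(R)$ is defined by
$$
\langle \alpha,\iota_wz\rangle=\langle w\wedge \alpha,z\rangle .
$$
For a tuple $w=(w_1,\dots,w_m)$ of two-forms, $(w)$ denotes the ideal it generates. Over a field $k$ we put
$$
h_j(w)=\dim_k\Lambda^j(k)/(w)_j .
$$

Let $G$ be $\mathbb Z^r$ or $(\mathbb Z/p)^r$. The *asymmetrization* of an $n$-cocycle $c$ is
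$$
(\operatorname{AS}c)(g_1,\dots,g_n)=\sum_{\sigma\in S_n}\operatorname{sign}(\sigma)\,c(g_{\sigma(1)},\dots,g_{\sigma(n)}).
$$
It is alternating and multi-additive, and depends only on the class of $c$, [KtT, Lemma 2.2 and Corollary 2.10]. Under the identification $\mathrm H^n(G,\mathbb T)=\operatorname{Hom}(\mathrm H_n(G,\mathbb Z),\mathbb T)$, it is dual to the map
$$
\tau:\Lambda_n(\mathbb Z)=\mathrm H_n(\mathbb Z^r,\mathbb Z)\longrightarrow \mathrm H_n(G,\mathbb Z),
$$
see [Brw, V.6]. For $G=(\mathbb Z/p)^r$ we identify $\frac1p\mathbb Z/\mathbb Z$ with $\mathbb F_p$ and obtain
$$
\operatorname{AS}:\mathrm H^n(G,\mathbb T)\to\Lambda^n(\mathbb F_p),\qquad
\langle\omega,\tau(z)\rangle=\tfrac1p\langle\operatorname{AS}\omega,z\rangle. \tag{1.1}
$$
This homomorphism is surjective, since it sends $\frac1p\,e_{i_1}\cup\dots\cup e_{i_n}$ to $e_{i_1}\wedge\dots\wedge e_{i_n}$.

**Construction of Central Resolutions:** Write $w_k=\sum_{i<j}w_{k,ij}\,e_i\wedge e_j$, and set
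$$
\hat w(g,h)=\Big(\sum_{i<j}w_{k,ij}\,g_ih_j\Big)_{1\le k\le m},\qquad
(a,g)(b,h)=(a+b+\hat w(g,h),\,g+h). \tag{1.2}
$$
If the forms have coefficients in $\mathbb F_p$, then (1.2) is a group law on $(\mathbb Z/p)^m\times(\mathbb Z/p^2)^r$. If they have coefficients in $\mathbb Z$, it is a group law on $\mathbb Z^m\times\mathbb Z^r$. In either case we call the group $H_w$. When $w$ consists of all $N$ monomials over $\mathbb Z$, this is the finite rank form of the group used in [KtT, Theorem 3.2] to resolve all third cocycles.

**Theorem 1.1.** *Let $n\ge2$.*

i) *If $w$ is an $m$-tuple in $\Lambda^2(\mathbb F_p)$, then the projection $\pi:H_w\to G=(\mathbb Z/p)^r$ has a central kernel of order $p^{m+r}$. It resolves every $\omega\in \mathrm H^n(G,\mathbb T)$ with $\operatorname{AS}\omega\in(w)$.*

ii) *If $w$ is an $m$-tuple in $\Lambda^2(\mathbb Z)$ with $h_n(w)=0$ over $\mathbb Q$, then $\pi:H_w\to\mathbb Z^r$ is a universal resolution in every degree $j\ge n$. Its kernel is central and isomorphic to $\mathbb Z^m$.*

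*Proof.* In both cases the pull back of the cocycle $\sum w_{k,ij}\,e_i\cup e_j$ is the coboundary of $(a,g)\mapsto-a_k$. The statements about the kernels are clear from (1.2).

i) By the Künneth formula, $p$ annihilates $\mathrm H^n(G,\mathbb T)$. Hence $\omega=\frac1p\tilde\omega$ for some $\tilde\omega\in \mathrm H^n(G,\mathbb F_p)$. Let $b_i\in \mathrm H^2(G,\mathbb F_p)$ be the class of the extension $\mathbb Z/p^2\to\mathbb Z/p$ in the $i$-th coordinate. For every $p$, including $p=2$, we have
$$
\mathrm H^*(G,\mathbb F_p)/(b_1,\dots,b_r)=\Lambda(\mathbb F_p),
$$
and the quotient map is the pull back to $\mathbb Z^r$. It therefore sends $\tilde\omega$ to $\operatorname{AS}\omega$. Since $\pi$ factors through $(\mathbb Z/p^2)^r$, the map $\pi^*$ annihilates each $b_i$. So it factors through $\Lambda(\mathbb F_p)/(w)$, and $\pi^*\tilde\omega=0$.

ii) The map $\pi^*$ annihilates $(w)\subset\Lambda(\mathbb Q)=\mathrm H^*(\mathbb Z^r,\mathbb Q)$, so it vanishes in degrees $j\ge n$. As $\mathrm H_j(\mathbb Z^r,\mathbb Z)$ is torsion free, $\pi_*$ vanishes on $\mathrm H_j(H_w,\mathbb Z)$. $\square$

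**Example 1.2.** Divide the variables into $n-1$ groups of nearly equal size, and take all monomials $e_i\wedge e_j$ with $i$ and $j$ in the same group. Every monomial of degree $n$ is a multiple of one of these. So about $N/(n-1)$ forms suffice for $h_n(w)=0$.

In the other direction, $h_n(w)=0$ forces $m\binom r{n-2}\ge\binom rn$, so at least about $N/\binom n2$ forms are needed. For $n=3$ this count is asymptotically correct, [Dn2, Theorem B]. For $n\ge4$ it ignores the relations $w_k\wedge w_l=w_l\wedge w_k$, and neither estimate is sharp.

## §2. Quadratic Ideals and Hermite Polynomials.

Define polynomials $P_j$ by
$$
P_0=P_1=1,\qquad P_j(\theta)=P_{j-1}(\theta)-(j-1)\,\theta\,P_{j-2}(\theta). \tag{2.1}
$$
The recurrence of the Hermite polynomials gives
$$
P_j(\theta)=\theta^{j/2}\,\mathrm{He}_j(\theta^{-1/2})=\sum_{i\le j/2}\frac{(-1)^i\,j!}{2^i\,i!\,(j-2i)!}\,\theta^i,
\qquad P_j'=-\binom j2P_{j-2}. \tag{2.2}
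$$
So $\theta_j$ is the least positive zero of $P_j$. The interlacing of the Hermite zeros gives $\theta_2>\theta_3>\cdots$. At $\theta=\theta_n$, formula (2.1) yields $(n-1)\theta_n=P_{n-1}/P_{n-2}\le1$. Hence
$$
\theta_n\le\frac1{n-1}. \tag{2.3}
$$

For a field $k$, let $h_j(r,m;k)$ be the minimum of $h_j(w)$ over all $m$-tuples $w$ in $\Lambda^2(k)$.

**Theorem 2.1.** *Fix $n\ge2$.*

i) *If $0\le\theta<\theta_n$, then, uniformly in the field $k$,*
$$
\lim_{r\to\infty}\ h_n(r,\lfloor\theta N\rfloor;k)\Big/\binom rn=P_n(\theta).
$$

ii) *If $\theta>\theta_n$, there is $r_0$ such that $h_n(r,\lfloor\theta N\rfloor;k)=0$ for all $r\ge r_0$ and all fields $k$.*

iii) *If $\theta>\theta_4$, there is $r_0$ with the following property. For all $r\ge r_0$ and all primes $p$, there are $u_1,\dots,u_m,v_1,\dots,v_m\in\Lambda^2(\mathbb F_p)$ such that*
$$
2m\le\theta N,\qquad \sum_k u_k\wedge v_k=0,\qquad h_4(u,v)=0 .
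$$

**Remark 2.2.** Parts i) and ii) are an asymptotic form, for exterior quadrics, of Fröberg's prediction for generic ideals, [Fr]; see [BDL] for recent work on polynomial rings. The analogous threshold for free associative algebras is due to Iyudu and Shkarin, [IS]. Over $\mathbb C$, the limiting form of Lemma 2.3 below is a special case of the tightness of Shearer's bound in the quantum Lovász local lemma. That tightness was conjectured in [SMLM] and proved in [HLSZ], also by an inductive splitting of tensor factors. We give a proof because we need it in every characteristic.

Two lemmas precede the proof. Fix integers $d\ge1$ and $t\ge0$, and put
$$
d_1=d,\qquad d_j=\max\{0,\ d-(j-1)\lfloor t/d_{j-1}\rfloor\}, \tag{2.4}
$$
with the convention that $d_j=0$ if $d_{j-1}=0$.

Let $k$ be algebraically closed and $V_1=\dots=V_j=k^d$. A *system* consists of $t$ tensors in $V_a\otimes V_b$ for each pair $a<b\le j$. We denote their span by $W_{ab}$. Let $Q_j$ be the quotient of $V_1\otimes\dots\otimes V_j$ by the sum of the subspaces $W_{ab}\otimes\bigotimes_{i\ne a,b}V_i$, each factor being put in its own position. The systems form an affine space, and "generic" refers to its Zariski topology.

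**Lemma 2.3.** *A generic system satisfies $\dim Q_j\le d_1d_2\cdots d_j$.*

*Proof.* Let $U_j\subset k^d$ be the span of the first $d_j$ basis vectors. We prove the following by induction on $j$.

$(*)_j$ For a generic system and each $a\le j$, the space $Q_j$ is spanned by the image of the tensor product in which $V_a$ is replaced by $U_j$.

For each $a$ this is an open condition. By symmetry, it suffices to exhibit one system which satisfies it for $a=j$. The case $j=1$ is trivial.

Let $j\ge2$, and choose the tensors for $a<b<j$ so that $(*)_{j-1}$ holds. If $d_{j-1}=0$, then $Q_{j-1}=0$ and so $Q_j=0$. Otherwise, (2.4) allows us to write
$$
V_j=U_j\oplus Y_1\oplus\dots\oplus Y_{j-1},\qquad \dim Y_a\le\lfloor t/d_{j-1}\rfloor .
$$
Put $W_{aj}=U_{j-1}\otimes Y_a\subset V_a\otimes V_j$, which has dimension at most $t$. By $(*)_{j-1}$ in the $a$-th position, $Q_{j-1}\otimes Y_a$ has zero image in $Q_j$. Hence $Q_{j-1}\otimes U_j$ maps onto $Q_j$, which proves $(*)_j$.

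For a generic system it follows that $\dim Q_j\le d_j\dim Q_{j-1}$, and the lemma follows by induction. $\square$

**Lemma 2.4.** *Fix $j\ge2$ and $d,t,L$. There is $s_0$ such that the following holds for all $s\ge s_0$ and all primes $p$. Let $E=E_1\oplus\dots\oplus E_L$, where each $E_a$ has dimension $ds$ over $\mathbb F_p$. Then there are subspaces $W_{ab}\subset E_a\wedge E_b$, $a<b$, of dimension at most $s^2t$, such that the exterior algebra of $E$, modulo the ideal generated by all $\bigwedge^2E_a$ and all $W_{ab}$, has dimension at most*
$$
\binom Lj\,s^j\,d_1\cdots d_j
$$
*in degree $j$.*

*Proof.* Let $F=\mathbb F_{p^s}$, and identify $E_a$ with $F^d$. Then $E_a\wedge E_b\cong E_a\otimes_{\mathbb F_p}E_b$ is a free module of rank $d^2$ over $F\otimes_{\mathbb F_p}F$. For each pair $a<b$ choose $t$ elements of this module, independently and uniformly at random. Let $W_{ab}$ be the submodule they generate.

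Extend scalars to $k=\overline{\mathbb F}_p$. We get decompositions
$$
E_a\otimes k=\bigoplus_\sigma V_{a,\sigma},\qquad W_{ab}\otimes k=\bigoplus_{\sigma,\sigma'}W_{ab}^{\sigma,\sigma'},
$$
where $\sigma$ and $\sigma'$ run over the $s$ embeddings $F\to k$, and $V_{a,\sigma}=k^d$. The space $W_{ab}^{\sigma,\sigma'}\subset V_{a,\sigma}\otimes V_{b,\sigma'}$ is spanned by the images of the $t$ chosen elements under $x\otimes y\mapsto\sigma(x)\sigma'(y)$. This map is $\mathbb F_p$-linear onto the subfield of $k$ of order $p^s$.

The degree $j$ part of the quotient algebra thus becomes a direct sum of spaces $Q_j$. There is one summand for each choice of $a_1<\dots<a_j$ and $\sigma_1,\dots,\sigma_j$. Within each summand, the coordinates of the system are independent and uniformly distributed over the field of order $p^s$.

The matrix of relations defining $Q_j$ has entries linear in these coordinates. By Lemma 2.3, one of its minors of order $d^j-d_1\cdots d_j$ is a nonzero polynomial. This polynomial has degree at most $d^j$, so by the Schwartz–Zippel lemma it vanishes with probability at most $d^j/p^s$. The probability that some summand has dimension greater than $d_1\cdots d_j$ is therefore at most $(Lsd)^j2^{-s}$. This is less than $1$ for large $s$. $\square$

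*Proof of Theorem 2.1.* Take $\theta'>0$ and $t=\lfloor\theta'd^2\rfloor$. By (2.1), (2.4) and induction on $j$, we have
$$
\lim_{d\to\infty}\frac{d_j}d=\max\Big\{0,\frac{P_j(\theta')}{P_{j-1}(\theta')}\Big\}
\qquad\text{if }P_1(\theta'),\dots,P_{j-1}(\theta')>0. \tag{2.5}
$$
If in addition $P_j(\theta')<0$, then $d_j=0$ for all large $d$.

Suppose that $\theta'<\theta$. Fix $d$, and fix $L$ with $2/L<\theta-\theta'$. For large $r$, apply Lemma 2.4 with $s=\lceil r/(Ld)\rceil$, and put $r'=Lds$. Thus $r\le r'<r+Ld$. The number of generators of the ideal is at most
$$
L\binom{ds}2+\binom L2s^2t\le\Big(\frac1L+\theta'\Big)\frac{r'^2}2\le\lfloor\theta N\rfloor .
$$
Setting the last $r'-r$ variables equal to zero does not increase the dimension of the quotient. Hence, for every $k=\mathbb F_p$,
$$
h_j(r,\lfloor\theta N\rfloor;k)\le\frac{r'^{\,j}}{j!}\prod_{i\le j}\frac{d_i}d . \tag{2.6}
$$
The rank of an integer matrix over $\mathbb Q$ is at least its rank modulo $2$. So lifting the forms from $\mathbb F_2$ to $\mathbb Z$ gives (2.6) for $k=\mathbb Q$. Extension of scalars then gives it for all fields.

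ii) Since $P_n'(\theta_n)<0$, we may choose $\theta'\in(\theta_n,\theta)$ with $P_n(\theta')<0$ and $P_j(\theta')>0$ for $j<n$. For large $d$ we have $d_n=0$, and (2.6) gives the assertion.

iii) Use the choices made in ii), with $n=4$. Arrange a basis of each $W_{ab}$ in pairs $(u,v)$, adding a zero vector if necessary. Each product $u\wedge v$ lies in $\bigwedge^2E_a\wedge\bigwedge^2E_b$. The sum of all these products can therefore be written as $-\sum_i f_i\wedge f_i'$, where $(f_i)$ is a basis of $\bigoplus_a\bigwedge^2E_a$ and the $f_i'$ are two-forms.

Adjoin the pairs $(f_i,f_i')$. The sum of the products is now zero. The ideal generated by all the pairs contains the ideal of Lemma 2.4, and hence every four-form. The number $m$ of pairs satisfies
$$
2m\le\Big(\theta'+\frac2L\Big)\frac{r'^2}2+L^2\le\theta N
$$
for large $r$. These properties persist when the last $r'-r$ variables are set equal to zero.

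i) Put $\bar h_j(r,m)=\max_kh_j(r,m;k)$. In (2.6) let $r\to\infty$, then $d\to\infty$, and then $\theta'\uparrow\theta$. By (2.5) we obtain
$$
\limsup_{r\to\infty}\ \bar h_j(r,\lfloor\theta N\rfloor)\Big/\binom rj\le P_j(\theta),\qquad j\le n,\quad 0\le\theta<\theta_n . \tag{2.7}
$$
The cases $\theta=0$ and $j\le1$ of (2.7) are trivial.

For the reverse inequality we may assume that $k$ is algebraically closed. Then a generic tuple attains the minimum in every degree. Adjoining one form to $w$ lowers $h_n(w)$ by at most $h_{n-2}(w)$. Applied to a generic $(m+1)$-tuple, this gives
$$
h_n(r,m+1;k)\ge h_n(r,m;k)-h_{n-2}(r,m;k).
$$
Summing over $m$, we get
$$
h_n(r,\lfloor\theta N\rfloor;k)\ge\binom rn-N\int_0^\theta\bar h_{n-2}(r,\lfloor yN\rfloor)\,dy .
$$
The integrand is at most $\binom r{n-2}$, and $N\binom r{n-2}/\binom rn\to\binom n2$. By Fatou's lemma, (2.7) and (2.2), the right side divided by $\binom rn$ has lower limit at least
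$$
1-\binom n2\int_0^\theta P_{n-2}(y)\,dy=P_n(\theta).\qquad\square
$$

## §3. Lifting of Cycles.

Throughout this section $G=(\mathbb Z/p)^r$ and $r\ge n\ge3$. For a tuple $w$ of *integral* two-forms, put
$$
Z_n(w)=\{z\in\Lambda_n(\mathbb Z):\ \iota_{w_k}z=0\ \text{ for all }k\}.
$$
This is the annihilator of $(w)_n$. It is therefore a direct summand of $\Lambda_n(\mathbb Z)$, and its rank is $h_n(w)$ computed over $\mathbb Q$.

We call an $m$-tuple $w$ *reduced* if there are integers $a_k\ge0$ with $\sum_ka_k=m$ such that the coefficients of $w_k$ lie in $[0,p^{a_k})$. The number of reduced $m$-tuples is at most
$$
4^m\,p^{mN}. \tag{3.1}
$$

**Theorem 3.1.** *Let $H$ be a finite $p$-group of nilpotency class at most $c$, where $c\ge2$. Let $\pi:H\to G$ be a surjection with $|\operatorname{Ker}\pi|\le p^m$. If*
$$
p>(c-1)(n-1), \tag{3.2}
$$
*then there is a reduced $m$-tuple $w$ such that $\tau(Z_n(w))\subset\pi_*\mathrm H_n(H,\mathbb Z)$.*

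The proof maps a graded group to $H$ and separates its homology by the eigenvalues of a dilation. The use of a dilation to remove differentials is a classical device. For the comparison of group and Lie algebra cohomology at large primes in the torsion free case, see [LP].

**The Graded Group:** Let $R=\mathbb Z_{(p)}$. Since $n\ge3$ and $c\ge2$, condition (3.2) implies $p>c$. We use the following form of the Lazard correspondence, [Lz], [Kh, Chapter 10].

The Baker–Campbell–Hausdorff formula makes every nilpotent Lie $R$-algebra $\mathfrak l$ of class less than $p$ into a group $\exp\mathfrak l$, functorially. Every finite $p$-group of class less than $p$ arises in this way from a Lie ring of the same class. Homomorphisms between such groups are homomorphisms of the Lie rings.

Write $H=\exp\mathfrak h$, and let $\mathfrak k$ be the kernel of $\pi:\mathfrak h\to G$. Choose $X_1,\dots,X_r\in\mathfrak h$ lifting the standard basis of $G$. The brackets $[X_i,X_j]$ define a homomorphism $\beta:\Lambda_2(R)\to\mathfrak k$. Decompose the additive group of $\mathfrak k$ into cyclic groups. Lift the coordinates of the $[X_i,X_j]$ to their least non-negative residues. After padding with zero forms, we obtain a reduced $m$-tuple $w$ such that $\beta$ factors through
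$$
w:\Lambda_2(R)\to R^m .
$$

The degree two part of the free Lie $R$-algebra on $r$ generators is $\Lambda_2(R)$. Let $\mathfrak l$ be the quotient of this free Lie algebra by the ideal generated by $\operatorname{Ker}w$ and by all homogeneous elements of degree greater than $c$. Then
$$
\mathfrak l=\mathfrak l_1\oplus\dots\oplus\mathfrak l_c,\qquad \mathfrak l_1=R^r,\qquad\mathfrak l_2\cong\operatorname{Im}w\subset R^m .
$$
Each $\mathfrak l_j$ is finitely generated over $R$. The modules $\mathfrak l_1$ and $\mathfrak l_2$ are free, while the others may have torsion.

Sending the generators to the $X_i$ defines a homomorphism from $\Gamma=\exp\mathfrak l$ to $H$. Its composite with $\pi$ is
$$
\Gamma\longrightarrow\mathfrak l_1=R^r\longrightarrow G. \tag{3.3}
$$

Decompose each $\mathfrak l_j$ into cyclic $R$-modules. List all the summands as $C_1,\dots,C_q$, in such a way that their degrees satisfy $j_1\le\dots\le j_q$. Then $C_{i+1}\oplus\dots\oplus C_q$ is an ideal of $\mathfrak l$. Let $\Gamma_i$ be the corresponding quotient of $\Gamma$. We get central extensions
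$$
1\to C_i\to\Gamma_i\to\Gamma_{i-1}\to1,\qquad \Gamma_0=1,\quad\Gamma_q=\Gamma . \tag{3.4}
$$

Fix a positive integer $\lambda$ which is a primitive root modulo $p$. Let $\psi$ be the automorphism of $\mathfrak l$ which multiplies $\mathfrak l_j$ by $\lambda^j$. It acts on the extensions (3.4) and on their Hochschild–Serre spectral sequences.

We say that an $R[\psi]$-module has *weights in* $[a,b]$ if it is annihilated by a power of $\prod_{\nu=a}^b(\psi-\lambda^\nu)$. This property passes to submodules, quotients and extensions.

**Lemma 3.2.** *Let $M$ be an $R$-module with trivial group action, on which $\psi$ acts as $\lambda^b$. Then $\mathrm H_s(\Gamma_i,M)$ has weights in $[b+s,\ b+cs]$.*

*Proof.* The case $i=0$ is clear. If $C_i\cong R$, then $\mathrm H_t(C_i,M)=0$ for $t\ge2$. If $C_i$ is finite, then $j_i\ge3$, and the periodic resolution shows that multiplication by $x$ on $C_i$ induces $x^{\lceil t/2\rceil}$ on $\mathrm H_t(C_i,M)$.

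In both cases $\psi$ acts on $\mathrm H_t(C_i,M)$ as the scalar $\lambda^{b+j_i\lceil t/2\rceil}$. Whenever this module is nonzero, we have
$$
t\le j_i\lceil t/2\rceil\le ct .
$$
By induction on $i$, each module $\mathrm H_{s-t}(\Gamma_{i-1},\mathrm H_t(C_i,M))$ has weights in $[b+s,\ b+cs]$. The spectral sequence of (3.4) gives the result. $\square$

**Lemma 3.3.** *Every $z\in Z_n(w)\subset \mathrm H_n(\mathfrak l_1,R)$ is the image of a class in $\mathrm H_n(\Gamma^{(2)},R)$, where $\Gamma^{(2)}=\exp(\mathfrak l/\mathfrak l_{\ge3})$.*

*Proof.* The central extension $\mathfrak l_2\to\Gamma^{(2)}\to\mathfrak l_1$ has
$$
E^2_{s,t}=\Lambda_s(R)\otimes{\textstyle\bigwedge^t}\mathfrak l_2,
$$
and $\psi$ acts on this module as $\lambda^{s+2t}$. The extension is given by the cocycle $\frac12[x,y]$, whose asymmetrization is $[x,y]=w(x\wedge y)$. On the bottom row, $d^2$ is the cap product with the extension class, up to sign. Hence
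$$
d^2z=\pm(\iota_{w_k}z)_k=0\qquad\text{in }\ \Lambda_{n-2}(R)\otimes\mathfrak l_2\subset\Lambda_{n-2}(R)^m .
$$

Let $3\le k\le n$, and suppose that $z$ survives to the $k$-th page. Then $\psi$ acts on $z$ as $\lambda^n$ and on the target of $d^k$ as $\lambda^{n+k-2}$. So $(\lambda^{k-2}-1)\,d^kz=0$. By (3.2) we have $1\le k-2<p-1$. Thus $\lambda^{k-2}-1$ is a unit of $R$, and $d^kz=0$. $\square$

*Proof of Theorem 3.1.* Fix $z\in Z_n(w)$. The group $\Gamma^{(2)}$ is one of the $\Gamma_i$, and $z$ lifts to it by Lemma 3.3. Suppose that $j_i\ge3$ and that $y\in \mathrm H_n(\Gamma_{i-1},R)$ maps to $z$. We show that $z$ lifts to $\Gamma_i$.

In the spectral sequence of (3.4), the differential $d^k$ leaving the position $(n,0)$ takes values in a subquotient of
$$
\mathrm H_{n-k}\big(\Gamma_{i-1},\mathrm H_{k-1}(C_i,R)\big),\qquad 2\le k\le n .
$$
The coefficient module vanishes unless $k=2u$ is even. In that case $\psi$ acts on it as $\lambda^{j_iu}$. By Lemma 3.2 the target has weights in
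$$
[\,n+(j_i-2)u,\ \ j_iu+c(n-2u)\,]\subset[\,n+1,\ c(n-1)\,].
$$
Put
$$
f(X)=\prod_{\nu=n+1}^{c(n-1)}(X-\lambda^\nu).
$$
The differentials commute with $\psi$. So for large $e$ the class $f(\psi)^ey$ survives all of them, and it comes from $\mathrm H_n(\Gamma_i,R)$. Its image in $\mathrm H_n(\mathfrak l_1,R)$ is $f(\lambda^n)^ez$. Each $\nu$ in the product satisfies
$$
1\le\nu-n\le(c-1)(n-1)-1<p-1 .
$$
Therefore $f(\lambda^n)$ is a unit of $R$, and $z$ itself lifts to $\Gamma_i$.

By induction, $z$ lifts to $\mathrm H_n(\Gamma,R)$. Push such a lift forward to $\mathrm H_n(H,R)=\mathrm H_n(H,\mathbb Z)$. By (3.3), its image under $\pi_*$ is $\tau(z)$. $\square$

**Corollary 3.4.** *Let $\pi:H\to G$ be a surjection from a finite group, and suppose that a Sylow $p$-subgroup of $\operatorname{Ker}\pi$ has order at most $p^m$. Assume one of the following:*

a) *$p\ge r^2$ and $m\le\theta_nN$;*

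b) *$p\ge n$ and $\operatorname{Ker}\pi$ is central.*

*Then there is a reduced $m$-tuple $w$ such that every $\omega\in \mathrm H^n(G,\mathbb T)$ resolved by $\pi$ satisfies*
$$
\langle\operatorname{AS}\omega,z\rangle=0\ \text{ in }\mathbb F_p\qquad\text{for all }z\in Z_n(w). \tag{3.5}
$$
*The classes satisfying (3.5) form a subgroup of index $p^{h_n(w)}$, where $h_n(w)$ is computed over $\mathbb Q$.*

*Proof.* A Sylow $p$-subgroup of $H$ maps onto $G$, and it resolves every class which $H$ resolves. So we may assume that $H$ is a $p$-group.

In case b), take $c=2$. In case a), we have $|[H,H]|\le p^m$, so we may take $c=\max\{2,m+1\}$. Then (2.3) gives
$$
(c-1)(n-1)\le\max\{n-1,N\}<p .
$$
Thus (3.2) holds in both cases, and (3.5) follows from Theorem 3.1 and (1.1). The last assertion holds because $\operatorname{AS}$ is surjective and $Z_n(w)$ is a direct summand of rank $h_n(w)$. $\square$

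## §4. Minimal Universal Resolutions.

**Theorem 4.1 (Elementary Abelian Groups).** *Fix $n\ge3$ and $0<\varepsilon<\theta_n$. There is $r_0$ such that the following statements hold for $G=(\mathbb Z/p)^r$ whenever $r\ge r_0$.*

i) *For every prime $p$ there is a central extension $\pi:H\to G$ which is a universal resolution in all degrees $j\ge n$ and satisfies*
$$
\log_p|\operatorname{Ker}\pi|\le(\theta_n+\varepsilon)N .
$$

ii) *If $p\ge r^2$, then every finite universal resolution in degree $n$ satisfies*
$$
\log_p|\operatorname{Ker}\pi|>(\theta_n-\varepsilon)N .
$$

iii) *If $p\ge n$, then the same lower bound holds for every finite universal resolution in degree $n$ with central kernel.*

*Proof.* i) Theorem 2.1 ii) provides at most $(\theta_n+\varepsilon/2)N$ forms over $\mathbb F_p$ whose ideal contains $\Lambda^j(\mathbb F_p)$ for all $j\ge n$. Apply Theorem 1.1 i), and note that $r\le\varepsilon N/2$ for large $r$.

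ii) and iii) Put $m=\lfloor(\theta_n-\varepsilon)N\rfloor$. If the inequality fails, then Corollary 3.4 applies with this $m$. The resolved classes lie in a subgroup of index $p^{h_n(w)}$, for some $m$-tuple $w$. By Theorem 2.1 i), we have $h_n(w)>0$ for large $r$. So the resolution is not universal. $\square$

For $n=3$ the value $\theta_3N\sim r^2/6$ agrees with the exact formula of [Dn2].

**Theorem 4.2 (Free Abelian Groups).** *Fix $n\ge3$. Consider the universal resolutions $\pi:H\to\mathbb Z^r$ in degree $n$ with $H$ polycyclic. As $r\to\infty$, the least Hirsch length of $\operatorname{Ker}\pi$ is $(\theta_n+o(1))N$. For each $r$ it is attained by a torsion free central extension.*

*Proof.* Let $m_0$ be the least $m$ with $h_n(r,m;\mathbb Q)=0$. By Theorem 2.1 we have $m_0=(\theta_n+o(1))N$. After clearing denominators, Theorem 1.1 ii) gives a universal resolution with central kernel $\mathbb Z^{m_0}$.

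Conversely, let $\pi$ be a polycyclic universal resolution whose kernel has Hirsch length $m$. Then $\pi_*$ vanishes on $\mathrm H_n(H,\mathbb Z)$. We use two facts from [Sg, Chapters 2 and 3].

- A polycyclic group has a subgroup of finite index whose commutator subgroup is nilpotent.
- If a normal subgroup $K$ of a polycyclic group and the quotient by $K$ are both nilpotent, then there is a nilpotent subgroup $C$ such that $KC$ has finite index.

Together they give a nilpotent subgroup $C\subset H$ such that $\pi(C)$ has finite index in $\mathbb Z^r$. Passing to a subgroup of finite index, we may take $C$ torsion free.

The rational Mal'cev Lie algebra $\mathfrak c$ of $C$ maps onto the abelian Lie algebra $\mathbb Q^r$, with a kernel $\mathfrak k$ of dimension at most $m$. Choose a linear section $\sigma$ of this map. The coordinates of $[\sigma x,\sigma y]\in\mathfrak k$ form a tuple $w$ of at most $m$ rational two-forms.

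Suppose that $m<m_0$. Then some nonzero $z\in\Lambda_n(\mathbb Q)$ has $\iota_{w_k}z=0$ for all $k$. The formula for the Chevalley–Eilenberg boundary shows that $(\bigwedge^n\sigma)z$ is a cycle of $\mathfrak c$, and this cycle maps to $z$. By Nomizu's theorem [Nm], the real homology of $C$ is naturally isomorphic to that of $\mathfrak c\otimes\mathbb R$. Hence $\mathrm H_n(C,\mathbb R)\to \mathrm H_n(\mathbb Z^r,\mathbb R)$ is nonzero, a contradiction. $\square$

## §5. Resolution of a Single Cocycle.

We return to $G=(\mathbb Z/p)^r$. Every three-form can be written as $\sum_ie_i\wedge w_i$. So Theorem 1.1 alone shows that $\ell(\omega)=O(r)$ in degree three. From degree four on, the growth is quadratic.

**Theorem 5.1.** *Fix $n\ge4$ and $0<\varepsilon<\theta_n/2$. There are $r_0$ and $\delta>0$ such that the following statements hold whenever $r\ge r_0$.*

i) *Let $n\ge5$ and $p\ge r^2$. Every $\omega\in \mathrm H^n(G,\mathbb T)$ satisfies $\ell(\omega)\le(\theta_n+\varepsilon)N$. The proportion of classes with*
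$$
\ell(\omega)\le(\theta_n-\varepsilon)N
$$
*is at most $p^{-\delta r^n}$. If only central resolutions are allowed, both assertions hold for all $p\ge n$.*

ii) *Let $n=4$. There is $p_0$, depending only on $r$ and $\varepsilon$, such that for $p\ge p_0$ every $\omega\in \mathrm H^4(G,\mathbb T)$ has a central resolution with*
$$
\log_p|\operatorname{Ker}\pi|\le(\tfrac12\theta_4+\varepsilon)N .
$$

iii) *Let $n=4$. There is $D$, depending only on $r$ and $\varepsilon$, such that for $p\ge r^2$ the proportion of classes with*
$$
\ell(\omega)\le(\tfrac12\theta_4-\varepsilon)N
$$
*is at most $D/p$.*

*Proof.* i) The upper bound is Theorem 4.1 i). Put $\theta=\theta_n-\varepsilon$ and $m=\lfloor\theta N\rfloor$. By Corollary 3.4, each exceptional class satisfies (3.5) for some reduced $m$-tuple. By (3.1) and Theorem 2.1 i), the proportion of such classes is at most
$$
4^m\,p^{mN}\,p^{-\frac12P_n(\theta)\binom rn}
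$$
for large $r$. Here $P_n(\theta)>0$ and $mN=O(r^4)$. Since $n\ge5$, the assertion follows.

For ii) and iii) we use the polynomial map
$$
\Phi_m:(\Lambda^2)^{2m}\to\Lambda^4,\qquad\Phi_m(u,v)=\sum_{k=1}^mu_k\wedge v_k .
$$
The image of its differential at $(u,v)$ is the degree four part of the ideal $(u,v)$.

ii) Take $(u^0,v^0)$ from Theorem 2.1 iii), with $2m\le(\theta_4+\varepsilon)N$. Put $\alpha=\operatorname{AS}\omega$. Let $Y$ be the affine scheme over $\mathbb F_p$ defined, in the variables $u$, $v$ and a scalar $y$, by the $\binom r4$ equations
$$
\Phi_m(u,v)=y\,\alpha .
$$
It contains the rational point $(u^0,v^0,0)$. Since $h_4(u^0,v^0)=0$, the differential of $\Phi_m$ is surjective there. Consequently $Y$ is smooth at this point, and so is the projection from $Y$ to the $y$-line.

Exactly one irreducible component $Y_0$ of $Y$ over $\overline{\mathbb F}_p$ passes through this point. Being unique, it is Galois stable, and hence defined over $\mathbb F_p$. The function $y$ is not identically zero on $Y_0$. By Bézout's inequality, the degree of $Y_0$ is at most $2^{\binom r4}$.

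Let $e=\dim Y_0$. The Lang–Weil estimates [LW] state that
$$
|Y_0(\mathbb F_p)|=p^e+O(p^{e-1/2}),\qquad |(Y_0\cap\{y=0\})(\mathbb F_p)|=O(p^{e-1}).
$$
The constants depend only on the number of variables and on the degree bound. In particular they are independent of $p$ and $\alpha$. So for $p\ge p_0$ there is a rational point with $y\ne0$. Then $\alpha\in(u_1,\dots,u_m)$, and Theorem 1.1 i) resolves $\omega$ with a central kernel of order $p^{m+r}$. For large $r$ we have $m+r\le(\frac12\theta_4+\varepsilon)N$.

iii) Put $m=\lfloor(\frac12\theta_4-\varepsilon)N\rfloor$. By Theorem 2.1 i), for large $r$ the differential of $\Phi_m$ is nowhere surjective over $\overline{\mathbb Q}$. In characteristic zero this implies that $\Phi_m$ is not dominant. So there is a nonzero polynomial $f$ on $\Lambda^4$, with coprime integer coefficients, such that $f\circ\Phi_m=0$. It does not depend on $p$. Let $D$ be its degree.

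Suppose that $\ell(\omega)\le(\frac12\theta_4-\varepsilon)N$. By Corollary 3.4, there is an integral $m$-tuple $w$ such that $\operatorname{AS}\omega$ annihilates $Z_4(w)$ modulo $p$. Since $Z_4(w)$ is a direct summand, $\operatorname{AS}\omega$ has a lift $\tilde\alpha\in\Lambda^4(\mathbb Z)$ which annihilates $Z_4(w)$ exactly.

Over $\mathbb Q$ this lift lies in $(w)_4$, so $\tilde\alpha=\Phi_m(w,v)$ for some rational $v$. Hence $f(\tilde\alpha)=0$, and therefore $f(\operatorname{AS}\omega)=0$ in $\mathbb F_p$. The reduction of $f$ modulo $p$ is nonzero, so it vanishes on a proportion at most $D/p$ of $\Lambda^4(\mathbb F_p)$. The assertion follows because $\operatorname{AS}$ is a surjective homomorphism. $\square$

## §6. Concluding Remark.

For $(\mathbb Z/p)^r$, Schur's representation group has a kernel of order $p^N$, and Deng's minimal resolution in degree three has a kernel of order about $p^{N/3}$. The exponents $1$ and $1/3$ are the first two terms of the sequence $\theta_n$. They are also the only terms which agree with the naive dimension count of Example 1.2. For elementary abelian groups at large primes, we have shown that non-central kernels bring no saving in the leading term. We have also shown that, from degree five on, a typical cocycle is asymptotically as hard to resolve as the whole cohomology group.

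**Toward Small Primes:** The resolutions of Theorem 4.1 i) exist at every prime. The hypothesis on $p$ in Theorem 4.1 ii) is used only to secure (3.2). The same proof gives the lower bound for all resolutions whose Sylow $p$-subgroup has class at most $c$, where $c\ge2$, as soon as $p>(c-1)(n-1)$.

If $p$ is fixed and the class is unbounded, two steps fail. The Lazard correspondence is no longer available, and a dilation cannot separate weights which differ by a multiple of $p-1$. Deng's theorem shows that this makes no difference to the answer in degree three. In higher degree we have not been able to decide the matter.

**Question:** *For a fixed prime $p$ and $n\ge4$, does $\ell_n(p,r)/\binom r2$ converge to $\theta_n$ as $r\to\infty$?*

## References

[BDL] M. Boij, E. Dannetun and S. Lundqvist, *Independence of generic forms and the Fröberg conjecture*, arXiv:2605.03872.

[Brw] K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.

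[DM] A. DeLazzer Meunier, *Arbitrary classes in >2-degree cohomology of a finite group with arbitrary coefficients may be trivialized in a finite extension*, arXiv:2601.04374.

[Dn1] B. Deng, *The cost of killing a degree-three cohomology class of a finite abelian group*, arXiv:2612.02552.

[Dn2] B. Deng, *Minimum finite covers killing the degree-three cohomology of elementary abelian groups*, arXiv:2612.04407.

[Fr] R. Fröberg, *An inequality for Hilbert series of graded algebras*, Math. Scand. 56 (1985), 117–144.

[HLSZ] K. He, Q. Li, X. Sun and J. Zhang, *Quantum Lovász local lemma: Shearer's bound is tight*, arXiv:1804.07055.

[IS] N. Iyudu and S. Shkarin, *Asymptotically optimal $k$-step nilpotency of quadratic algebras and the Fibonacci numbers*, arXiv:1601.00554.

[Jn] V. F. R. Jones, *Actions of finite groups on the hyperfinite type II₁ factor*, Mem. Amer. Math. Soc. 237 (1980).

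[Kh] E. I. Khukhro, *$p$-Automorphisms of Finite $p$-Groups*, London Math. Soc. Lecture Note Series 246, Cambridge University Press, 1998.

[KtT] Y. Katayama and M. Takesaki, *Outer actions of a discrete amenable group on approximately finite dimensional factors III, the type III$_\lambda$ case, $0<\lambda<1$, examples*, arXiv preprint, 2009.

[LP] L. A. Lambe and S. B. Priddy, *Cohomology of nilmanifolds and torsion-free, nilpotent groups*, Trans. Amer. Math. Soc. 273 (1982), 39–55.

[LW] S. Lang and A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954), 819–827.

[Lz] M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954), 101–190.

[Nm] K. Nomizu, *On the cohomology of compact homogeneous spaces of nilpotent Lie groups*, Ann. of Math. 59 (1954), 531–538.

[Sg] D. Segal, *Polycyclic Groups*, Cambridge Tracts in Mathematics 82, Cambridge University Press, 1983.

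[SMLM] O. Sattath, S. C. Morampudi, C. R. Laumann and R. Moessner, *When a local Hamiltonian must be frustration-free*, arXiv:1509.07766.

[Tc] Y. Tachikawa, *On gauging finite subgroups*, SciPost Phys. 8 (2020), 015.

[Vn] T. Vandermeulen, *Perspectives on anomaly resolution*, arXiv:2303.07360.

[WWW] J. Wang, X.-G. Wen and E. Witten, *Symmetric gapped interfaces of SPT and SET states: systematic constructions*, Phys. Rev. X 8 (2018), 031048.

[WY] J. Wang and Y.-Z. You, *Symmetric mass generation*, arXiv:2204.14271.
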